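\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Bd}{\mathop{\mathrm{Bd}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Semicomputable manifolds and closed covers]{Computability of semicomputable manifolds via closed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iljazovi\'{c} and Su\v{s}i\'{c} proved that a semicomputable compact manifold in a computable topological space is computable whenever its boundary is semicomputable. We give a short proof of this theorem. The Hausdorff condition directly provides a sequence of finite closed covers of the space, and the algorithm is a search through their subfamilies. No metric and no relation of formal inclusion is needed, and one argument handles both interior and boundary points.
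\end{abstract}

\maketitle

\section{Introduction}

A compact set $S\subseteq\mathbb{R}^n$ is semicomputable if an algorithm lists the finite families of rational open balls that cover it. It is computable if an algorithm can also list the rational open balls that meet it. The implication
\begin{equation}\label{impl}
S\text{ semicomputable}\ \Rightarrow\ S\text{ computable}
\end{equation}
already fails for some line segments \cite{miller}, but the topology of $S$ can force it.

Miller \cite{miller} proved (\ref{impl}) for topological spheres in Euclidean space, and for cells with semicomputable boundary sphere. Iljazovi\'{c} carried this over to computable metric spaces \cite{cells} and then to compact manifolds with computable boundary \cite{mnf}. The main theorem of Iljazovi\'{c} and Su\v{s}i\'{c} \cite[Theorem 7.3]{IS} dispenses with the metric: in every computable topological space, (\ref{impl}) holds for compact manifolds with semicomputable boundary. Their proof develops a calculus of formal inclusion and formal disjointness for finite unions of basic open sets. It then gives separate arguments for interior and for boundary points.

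Amir and Hoyrup \cite{strong} found another route. They reduce the problem to the Hilbert cube by Schr\"oder's effective metrization theorem \cite{schroder}. They then treat closed manifolds through the descriptive complexity of homotopy invariants and the algebraic topology of manifolds. Their work on the surjection property \cite{simplicial,surjection} rests on the theory of absolute neighborhood retracts. These methods apply to many spaces besides manifolds, but they need considerable preparation.

We prove the theorem of \cite{IS} directly from the definitions. The proof in \cite{IS} searches for \emph{open} sets. Semicomputability verifies that they cover, and the formal calculus is needed to verify that some of them are disjoint. We search for \emph{closed} sets instead. Semicomputability now verifies that intersections are empty, and covering comes for free, because the complements of two disjoint open sets always cover the space. This removes the formal calculus altogether. From topology we quote only Brouwer's fixed point theorem and the invariance of the boundary of a manifold.

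Several ingredients are borrowed. From \cite{mnf,IS} we take the reduction to finitely many charts, the device of removing finitely many basic open sets from a semicomputable set, and the idea of using a covering theorem to certify that an open set meets $S$. The closed sets of Section \ref{sect-covers} are of the kind used in Tsuiki's theory of dyadic subbases \cite{tsuiki,PT}. Lemma \ref{blocks} adapts the usual proof that compact Hausdorff spaces are regular, effective versions of which appear in \cite{PT,strong}. Lemma \ref{sperner} is due to Sperner \cite{sperner}, and the cover to which we apply it is the one used in \cite{KKM} to derive Brouwer's theorem, taken for a constant map. Our contribution is the search in Proposition \ref{search} and the resulting proof.

Section \ref{sect-prelim} contains the definitions and two standard lemmas. Section \ref{sect-covers} describes the search, and Section \ref{sect-mnf} applies it to manifolds.

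\section{Preliminaries}\label{sect-prelim}

\subsection{Computable topological spaces}

Let $(X,\mathcal{T})$ be a topological space with a basis $(I_i)_{i\in\mathbb{N}}$. We call $(X,\mathcal{T},(I_i))$ a \textbf{computable topological space} if there is a computably enumerable (c.e.) set $\mathcal{D}\subseteq\mathbb{N}^2$ such that
\begin{enumerate}
\item[(D1)] $I_u\cap I_v=\emptyset$ for all $(u,v)\in\mathcal{D}$;
\item[(D2)] for any two distinct points $z,y\in X$ there is $(u,v)\in\mathcal{D}$ with $z\in I_u$ and $y\in I_v$.
\end{enumerate}
The definition in \cite{IS} additionally requires a c.e.\ relation of formal inclusion. We never use it, so we omit it; this only enlarges the class of spaces. We fix such a space for the rest of the paper. It is Hausdorff, so its compact sets are closed.

Finite subsets of $\mathbb{N}$ are identified with their canonical codes. For such a set $a$ we write $J_a=\bigcup_{i\in a}I_i$. A compact set $S\subseteq X$ is \textbf{semicomputable} if the set of nonempty finite $a$ with $S\subseteq J_a$ is c.e. It is \textbf{computable} if, in addition, $\{l\in\mathbb{N}\mid I_l\cap S\neq\emptyset\}$ is c.e.

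\begin{lemma}\label{cut}
Let $Z$ be semicomputable and let $P\subseteq V\subseteq Z$, where $P$ is compact and $V$ is open in $Z$. Then there is a semicomputable set $A$ with $P\subseteq A\subseteq V$.
\end{lemma}

\begin{proof}
The compact set $Z\setminus V$ lies in the open set $X\setminus P$, so $Z\setminus V\subseteq J_b\subseteq X\setminus P$ for some finite $b$. Take $A=Z\setminus J_b$. This set is compact, and $A\subseteq J_a$ if and only if $Z\subseteq J_{a\cup b}$.
\end{proof}

\subsection{Manifolds and simplices}\label{subs-mnf}

Let $n\geq1$. We write $\mathbb{H}^n$ for a closed half-space of $\mathbb{R}^n$ and $\Bd\mathbb{H}^n$ for its bounding hyperplane. A space $S$ is an \textbf{$n$-manifold with boundary} if every $x\in S$ has a neighborhood $N$ of one of the following kinds:
\begin{enumerate}
\item[(M1)] $N$ is homeomorphic to $\mathbb{R}^n$;
\item[(M2)] there is a homeomorphism $f\colon\mathbb{H}^n\to N$ with $x\in f(\Bd\mathbb{H}^n)$.
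\end{enumerate}
The \textbf{boundary} $\partial S$, which may be empty, consists of the points with a neighborhood of kind (M2). By restricting to a small ball or half-ball, we may take $N$ open in $S$. It is classical that no point has neighborhoods of both kinds \cite[\S35]{munkres}. Hence an open neighborhood of kind (M2) satisfies $N\cap\partial S=f(\Bd\mathbb{H}^n)$.

We use barycentric coordinates. Let
\[
L=\{(y_0,\dots,y_n)\in\mathbb{R}^{n+1}\mid y_0+\dots+y_n=1\}.
\]
Let $\Delta=\{y\in L\mid y_0,\dots,y_n\geq0\}$ be the standard simplex, with faces $\Delta_i=\{y\in\Delta\mid y_i=0\}$. Brouwer's theorem states that every continuous map $\Delta\to\Delta$ has a fixed point. We recall how it yields Sperner's covering theorem.

\begin{lemma}\label{sperner}
If closed sets $Q_0,\dots,Q_n\subseteq\Delta$ cover $\Delta$ and $Q_i\cap\Delta_i=\emptyset$ for each $i$, then they have a common point.
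\end{lemma}

\begin{proof}
Each $Q_i$ is nonempty, since it must contain the $i$-th vertex. If there is no common point, then $g_i(y)=d(y,Q_i)/\sum_j d(y,Q_j)$, with $d$ the Euclidean distance, defines a continuous map $g\colon\Delta\to\Delta$. A fixed point $y$ of $g$ lies in some $Q_i$. Then $y_i=g_i(y)=0$, so $y\in Q_i\cap\Delta_i$, a contradiction.
\end{proof}

\section{Effective closed covers}\label{sect-covers}

In this section $X$ has at least two points. Then $\mathcal{D}\neq\emptyset$, and we fix a computable enumeration $(u_0,v_0),(u_1,v_1),\dots$ of $\mathcal{D}$. For $m\in\mathbb{N}$ let
\[
W_m=\bigl\{\{w_0,\dots,w_m\}\bigm| w_r\in\{u_r,v_r\}\text{ for each }r\leq m\bigr\}.
\]
This finite family can be computed from $m$. We call the closed sets $F_a=X\setminus J_a$, $a\in W_m$, the \textbf{blocks of level} $m$. For $P\subseteq X$, let $P^{(m)}$ be the union of the blocks of level $m$ that meet $P$.

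\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(i)] The blocks of each level cover $X$.
\item[(ii)] If $P$ is compact, the closed sets $P^{(m)}$ decrease with $m$ and their intersection is $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $y\in X$, by (D1) we can choose each $w_r\in\{u_r,v_r\}$ so that $y\notin I_{w_r}$.

(ii) The sets decrease because every block of level $m+1$ lies in a block of level $m$, and they contain $P$ by (i). Let $y\notin P$. By (D2), the sets $I_{u_r}$ for which $y\in I_{v_r}$ cover $P$. By compactness, those with $r\leq m$ suffice, for some $m$. A block of level $m$ that contains $y$ must have $w_r=u_r$ for all these $r$, so it misses $P$. Hence $y\notin P^{(m)}$.
\end{proof}

The next proposition shows that a search over arbitrary compact sets can be replaced by a search over unions of blocks.

\begin{proposition}\label{search}
Let $K,A_0,\dots,A_n$ be semicomputable sets. Let $\Omega$ be the set of all $l\in\mathbb{N}$ for which there are compact sets $P_0,\dots,P_n\subseteq X$ such that
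\begin{equation}\label{cover}
K\subseteq\bigcup_{i}P_i,\qquad P_i\cap A_i=\emptyset\ \text{ for each }i,\qquad K\cap\bigcap_{i}P_i\subseteq I_l .
\end{equation}
Then $\Omega$ is c.e.
\end{proposition}

\begin{proof}
A \textbf{certificate} for $l$ consists of a number $m$ and families $E_0,\dots,E_n\subseteq W_m$ such that
\begin{enumerate}
\item[(a)] $K\subseteq J_a$ for all $a\in W_m\setminus(E_0\cup\dots\cup E_n)$;
\item[(b)] $A_i\subseteq J_a$ for all $i$ and all $a\in E_i$;
\item[(c)] $K\subseteq I_l\cup J_{a_0}\cup\dots\cup J_{a_n}$ for all $a_0\in E_0,\dots,a_n\in E_n$.
\end{enumerate}
These are finitely many inclusions, each semidecidable because $K$ and the $A_i$ are semicomputable. So the set of $l$ that have a certificate is c.e. We show that this set is $\Omega$. Writing $Q_i=\bigcup_{a\in E_i}F_a$, note that (b) says $Q_i\cap A_i=\emptyset$ for each $i$, and (c) says $K\cap\bigcap_iQ_i\subseteq I_l$.

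If $l$ has a certificate, then the $Q_i$ cover $K$ by (a) and Lemma \ref{blocks}(i). Hence the sets $P_i=K\cap Q_i$ satisfy (\ref{cover}).

Conversely, let $P_0,\dots,P_n$ satisfy (\ref{cover}). For a given $m$ take $E_i=\{a\in W_m\mid F_a\cap P_i\neq\emptyset\}$, so that $Q_i=P_i^{(m)}$. Then (a) holds, since a block that meets $K$ meets some $P_i$. By Lemma \ref{blocks}(ii) and (\ref{cover}), each of the $n+2$ decreasing sequences of compact sets
\[
A_i\cap P_i^{(m)}\quad(0\leq i\leq n)\qquad\text{and}\qquad(K\setminus I_l)\cap\bigcap_iP_i^{(m)}
\]
has empty intersection. So all these sets are empty for large $m$, which gives (b) and (c).
\end{proof}

\section{Semicomputable manifolds with semicomputable boundaries}\label{sect-mnf}

In the terminology of \cite{IS}, the following theorem says that $S$ is computably enumerable at each of its points.

\begin{theorem}\label{local}
Let $S\subseteq X$ be an $n$-manifold with boundary such that $S$ and $\partial S$ are semicomputable, and let $x\in S$. Then there are a neighborhood $G$ of $x$ in $S$ and a c.e.\ set $\Omega$ such that, for all $l\in\mathbb{N}$,
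\[
I_l\cap G\neq\emptyset\ \Rightarrow\ l\in\Omega\ \Rightarrow\ I_l\cap S\neq\emptyset .
\]
\end{theorem}

\begin{proof}
By Subsection \ref{subs-mnf}, we can identify an open neighborhood $N$ of $x$ in $S$ with a subset of $L$ as follows.
\begin{itemize}
\item If $x\notin\partial S$, then $N=L$ and $x$ is the barycenter of $\Delta$.
\item If $x\in\partial S$, then $N=\{y\in L\mid y_0\geq0\}$, $N\cap\partial S=\{y\in L\mid y_0=0\}$, and $x$ is the barycenter of $\Delta_0$.
\end{itemize}
All coordinates of $x$ are positive, except that $x_0=0$ in the second case. In both cases $\Delta\subseteq N$, and the simplex
\[
G=\tfrac12(x+\Delta)=\{y\in N\mid y_i\geq x_i/2\text{ for each }i\}
\]
is a neighborhood of $x$ in $S$.

Lemma \ref{cut} gives semicomputable sets $K,A_0,\dots,A_n$ with
\[
\Delta\subseteq K\subseteq N,\qquad \Delta_i\subseteq A_i\subseteq\{y\in N\mid y_i\leq x_i/2\}.
\]
Indeed, for $K$ we use $Z=S$ and $V=N$. For $A_i$ we use $Z=S$ and $V=\{y\in N\mid y_i<x_i/2\}$ if $x_i>0$, and we use $Z=\partial S$ and $V=N\cap\partial S$ if $x_i=0$. Let $\Omega$ be the c.e.\ set that Proposition \ref{search} assigns to $K,A_0,\dots,A_n$.

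Suppose $I_l$ meets $G$. Since $I_l$ is open, it contains a point $p\in G$ lying on no face of $G$, so $p_i>x_i/2$ for each $i$. The compact sets
\[
P_i=\{y\in K\mid y_i\geq p_i\}
\]
satisfy $P_i\cap A_i=\emptyset$. Because $\sum_iy_i=\sum_ip_i$ for every $y\in K$, they cover $K$ and have no common point other than $p$. Thus (\ref{cover}) holds and $l\in\Omega$.

Suppose $l\in\Omega$, and let $P_0,\dots,P_n$ satisfy (\ref{cover}). The closed sets $P_i\cap\Delta$ cover $\Delta$, and $P_i$ misses $\Delta_i\subseteq A_i$. By Lemma \ref{sperner} they have a common point. This point lies in $K\subseteq S$, and hence in $I_l$ by (\ref{cover}).
\end{proof}

\begin{theorem}[Iljazovi\'{c} and Su\v{s}i\'{c}]\label{main}
Let $(X,\mathcal{T},(I_i))$ be a computable topological space, let $n\geq1$, and let $S\subseteq X$ be an $n$-manifold with boundary. If $S$ and $\partial S$ are semicomputable, then $S$ is computable.
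\end{theorem}

\begin{proof}
Since $S$ is compact, it is covered by finitely many of the neighborhoods $G$ from Theorem \ref{local}. The union of the corresponding sets $\Omega$ is c.e.\ and equals $\{l\in\mathbb{N}\mid I_l\cap S\neq\emptyset\}$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} includes manifolds without boundary, since the empty set is semicomputable. It also includes computable boundaries, since computable sets are semicomputable. The boundary enters the algorithm only as a source for the set $A_0$, and the charts are never computed. The results on noncompact manifolds in \cite[Section 8]{IS} use the compact theorem only through its statement, so the present proof can be substituted there.

\end{document}
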